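# Annihilators and the moduli problem for representations with squarefree top

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huisgen-Zimmermann determined when the $d$-dimensional modules with a given squarefree top, over a finite dimensional algebra, possess a coarse or fine moduli space. We reprove her theorem by linear algebra. If a submodule $C$ of the projective cover $P$ is not fully invariant, an explicit line of modules degenerates $P/C$ to a module with the same top and a different annihilator. If every $C$ is fully invariant, the annihilator itself is the classifying morphism. The proof needs no structure theory of algebraic groups, no completeness argument, and no quotient construction.

## 1. Introduction and terminology

Let $\Lambda$ be a finite dimensional algebra with radical $J$ over an algebraically closed field $K$. The *top* of a left module $M$ is $M/JM$. Fix $d\ge 1$ and a semisimple module $T$ which is *squarefree*, meaning that its simple summands are pairwise non-isomorphic. We ask whether the $d$-dimensional modules with top $T$ can be classified by a moduli space.

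King [7] obtained moduli spaces of modules by imposing stability conditions. Huisgen-Zimmermann [4] settled the above question without such conditions, using a projective variety that she had introduced with Bongartz (see [1]). If $P$ is a projective cover of $T$, this variety is
$$\mathfrak{Grass}^T_d=\{\,C\subseteq JP \mid C \text{ is a submodule and } \dim P/C=d\,\},$$
a closed subset of a Grassmannian. Up to isomorphism, the modules to be classified are the quotients $P/C$. The main theorem of [4] is the following.

**Theorem A** (Huisgen-Zimmermann). *Let $\mathcal C$ be the class of $d$-dimensional $\Lambda$-modules with squarefree top $T$. Then these conditions are equivalent:*

1. *$\mathcal C$ has a coarse moduli space.*
2. *$\mathcal C$ has a fine moduli space.*
3. *$\mathcal C$ contains no proper degeneration of any of its members.*
4. *$f(C)\subseteq C$ for all $C\in\mathfrak{Grass}^T_d$ and all $f\in\operatorname{End}_\Lambda(P)$.*
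5. *$\mathfrak{Grass}^T_d$, with its tautological family, is a fine moduli space for $\mathcal C$; in particular, $\operatorname{Aut}_\Lambda(P)$ fixes each of its points.*

The proof in [4] passes to orbit closures in $\mathfrak{Grass}^T_d$ through the correspondence of [1, Proposition C]. It shows the orbits to be quasi-affine by constructing affine charts from skeleta, so that closed orbits, being complete, are points. It then obtains the moduli space from a quotient criterion in [8].

The shortest earlier route known to us comes from the treatment of arbitrary tops by Derksen, Huisgen-Zimmermann and Weyman [3]; see also [6, Section 6]. They observe that $P/C$ lacks proper degenerations with top $T$ exactly when the stabilizer of $C$ is parabolic. For squarefree $T$ the group $\operatorname{Aut}_\Lambda(P)$ is connected and solvable, so Borel's fixed point theorem [2, Theorem 10.4] can replace the charts. This route still rests on the comparison of orbit closures and on the theory of solvable groups, and it needs a separate argument for universality.

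We replace all of these tools by one invariant, the annihilator.

- If $C$ is not fully invariant, we write down a degeneration of $P/C$, together with elements that annihilate the limit but not $P/C$ (Proposition 3.1).
- If $C$ is fully invariant, it is the part of the annihilator of $P/C$ that lies in $P$. This excludes proper degenerations with top $T$. It also exhibits the classifying map of a family as the kernel of a matrix of constant rank (Lemma 2.2).

The proof of Theorem A is complete at the end of Section 4.A. Section 4 also recovers the sharper versions for single modules and for closed subvarieties [4, Theorems 4.2 and 4.4]. We do not need $\Lambda$ to be basic. The results of [4] on radical layerings are not addressed.

Several ingredients have precedents. Degenerations are computed as limits of curves in $\operatorname{Aut}_\Lambda(P).C$ in [5] and [3]. When the element $u$ of Section 3 is idempotent, our limit is the one in [3, Proposition 2.9]. Adding a scalar to make an endomorphism invertible is a device used by Riedtmann [9] and in [4, proof of Theorem 4.2]. Our choice of $u$ deep in the radical mirrors the induction in Borel's theorem. For simple $T$, invariance is phrased through two-sided ideals in [4, Corollary 4.5]. What we add is the uniform formula for the degenerating line, the annihilator test for its properness, and the use of the annihilator as classifying morphism.

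**Notation and terminology.** Choose orthogonal primitive idempotents $e_1,\dots,e_t$ with $T\cong\bigoplus_i\Lambda e_i/Je_i$, and set
$$e=e_1+\dots+e_t,\qquad P=\Lambda e,\qquad A=e\Lambda e,\qquad N=eJe .$$
The endomorphisms of $P$ are the right multiplications by elements of $A$. We call $C$ *invariant* if $CA\subseteq C$. The ideal $N$ of $A$ is nilpotent, and we put $N^0=A$. Squarefreeness and Schur's lemma give $A/N\cong\operatorname{End}_\Lambda(T)^{\mathrm{op}}\cong K^t$, that is,
$$A=Ke_1\oplus\dots\oplus Ke_t\oplus N. \tag{$*$}$$

Varieties are reduced, and our moduli conventions are those of [4], following [7] and [8]. A *family* over a variety $Y$ is a vector bundle $\Delta$ of rank $d$ with a $K$-algebra homomorphism $\delta:\Lambda\to\operatorname{End}(\Delta)$. Two families over $Y$ are *equivalent* if their fibres at each point are isomorphic modules. Given a class $\mathcal C$ of modules, let $\mathcal F(Y)$ be the set of equivalence classes of families over $Y$ with fibres in $\mathcal C$.

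A *fine moduli space* for $\mathcal C$ is a variety $X$ with a family in $\mathcal F(X)$ from which each member of each $\mathcal F(Y)$ is pulled back along a unique morphism $Y\to X$. A *coarse moduli space* is a variety $X$ with a natural transformation $\mathcal F\to\operatorname{Mor}(-,X)$ which is bijective when evaluated at a point, and through which every natural transformation $\mathcal F\to\operatorname{Mor}(-,X')$ factors uniquely. A fine moduli space represents $\mathcal F$, and is therefore coarse.

## 2. The varieties $\mathbf{Mod}^T_d$ and $\mathfrak{Grass}^T_d$

### 2.A. The two tautological families

Let $\mathbf{Mod}^\Lambda_d$ be the affine variety of algebra homomorphisms $x:\Lambda\to\operatorname{End}_K(K^d)$, and let $R(x)$ be the module defined by $x$. The $\operatorname{GL}_d$-orbits correspond to the isomorphism classes of modules, and the $R(x)$ form a family on the trivial bundle. The points with top $T$ form a locally closed subset $\mathbf{Mod}^T_d$.

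We call $R(y)$ a *degeneration* of $R(x)$ if $y\in\overline{\operatorname{GL}_d.x}$. It is *proper* if $R(y)\not\cong R(x)$, and *top-stable* if the two tops are isomorphic.

The quotient bundle of the Grassmannian restricts to a family $\Gamma$ over $\mathfrak{Grass}^T_d$, with fibre $P/C$ at $C$. For a $d$-dimensional subspace $Z\subseteq P$, let $U_Z$ be the open set of those $C$ with $P=C\oplus Z$. These sets cover $\mathfrak{Grass}^T_d$. A basis of $Z$ trivializes $\Gamma$ over $U_Z$, and so gives a morphism
$$\rho_Z:U_Z\to\mathbf{Mod}^T_d\qquad\text{with}\qquad R(\rho_Z(C))\cong P/C .$$

### 2.B. Annihilators

For a module $M$, put $\operatorname{ann}_P M=\{p\in P\mid pM=0\}$. This subspace of $P$ depends only on the isomorphism class of $M$.

**Observation 2.1.** *Let $C,C'\in\mathfrak{Grass}^T_d$.*

(a) *We have $\operatorname{ann}_P(P/C)=\{p\in P\mid pA\subseteq C\}\subseteq C$, with equality if and only if $C$ is invariant.*

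(b) *If $C$ is invariant and annihilates $P/C'$, then $C'=C$. In particular, this holds if $C$ is invariant and $P/C'\cong P/C$.*

*Proof.* For $p\in P$ we have $p=pe$, hence $pP=pA$ and $p\in pA$. This gives (a). In (b), we get $C\subseteq\operatorname{ann}_P(P/C')\subseteq C'$, and $\dim C=\dim C'$. $\square$

**Lemma 2.2.** *Let $(\Delta,\delta)$ be a family over $Y$, each of whose fibres is isomorphic to $P/C$ for some invariant $C\in\mathfrak{Grass}^T_d$. Then*
$$\tau(y)=\operatorname{ann}_P\Delta_y$$
*is the only point of $\mathfrak{Grass}^T_d$ with $P/\tau(y)\cong\Delta_y$, and $\tau:Y\to\mathfrak{Grass}^T_d$ is a morphism.*

*Proof.* The first claim is Observation 2.1. The second is local on $Y$, so we may take $\Delta$ trivial. Then $\tau(y)$ is the kernel of the linear map
$$P\to\operatorname{End}_K(K^d),\qquad p\mapsto\delta(p)_y .$$
Its matrix has regular entries, and its rank is $d$ for every $y$. Near any point some $d\times d$ minor is nonzero, and there Cramer's rule gives a basis of the kernel that depends regularly on $y$. $\square$

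## 3. An explicit degeneration

**Proposition 3.1.** *Suppose $C\in\mathfrak{Grass}^T_d$ is not invariant. Then there is a morphism $\mathbb A^1\to\mathbf{Mod}^T_d$, $s\mapsto x_s$, such that $R(x_s)\cong P/C$ for all but finitely many $s$, while $R(x_0)\not\cong P/C$.*

*Proof.* Let $l\ge0$ be maximal with $CN^l\not\subseteq C$. Since $N^l=\sum_iN^le_i$, some $N^le_i$ contains an element $u$ with $Cu\not\subseteq C$. By $(*)$, we have $uA\subseteq Ku+N^{l+1}$. Define submodules of $JP$ by
$$D=\{c\in C\mid cu\in C\},\qquad C_s=D+C(u+se)\quad(s\in K).$$
From $CN^{l+1}\subseteq C$ and $N^{l+1}u\subseteq N^{l+1}$ we get $CN^{l+1}\subseteq D$. Hence
$$CuA\subseteq Cu+D=C_0\qquad\text{and}\qquad DuA\subseteq Du+D\subseteq C. \tag{$\dagger$}$$
The second inclusion shows that $Du$ and $Du^2$ lie in $C$, so $Du\subseteq D$.

*The line.* Write $C=D\oplus E$ as vector spaces. By the definition of $D$, we have $vu\notin C$ for every nonzero $v\in E$. So $u$ maps $E$ isomorphically onto $Eu$, and
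$$P=D\oplus E\oplus Eu\oplus F$$
for some subspace $F$. Since $Du\subseteq D$, we have $C_s=D+E(u+se)$. This is the kernel of the projection
$$\pi_s:P\to E\oplus F,\qquad c+v+v'u+w\ \mapsto\ v-sv'+w\qquad(c\in D;\ v,v'\in E;\ w\in F).$$
As $\dim(E\oplus F)=\dim(Eu\oplus F)=d$, we obtain $C_s\in\mathfrak{Grass}^T_d$. Moreover, $P/C_s$ is isomorphic to the fixed space $E\oplus F$, on which $\lambda\in\Lambda$ acts by $z\mapsto\pi_s(\lambda z)$. In a fixed basis, this action is a point $x_s\in\mathbf{Mod}^T_d$ whose matrix entries are polynomials of degree at most $1$ in $s$.

*The general member.* For all but finitely many $s$, the element $u+se$ is a unit of $A$. Then the inclusion $C(u+se)\subseteq C_s$ is an equality by dimension, and right multiplication by $u+se$ induces an isomorphism $P/C\cong P/C_s$.

*The member at $0$.* By $(\dagger)$ and Observation 2.1(a), the set $Cu$ annihilates $P/C_0$. It does not annihilate $P/C$, because $Cu\not\subseteq C$. So $P/C_0\not\cong P/C$. $\square$

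**Example 3.2.** Take the algebra of [4, Example 2.4], given by a loop $\omega$ at a vertex $1$, an arrow $\alpha:1\to2$, and the relation $\omega^2=0$. The module $P=\Lambda e_1$ has basis $e_1,\omega,\alpha,\alpha\omega$. For $C=K\alpha$, the construction gives $u=\omega$, $D=0$ and $C_s=K(\alpha\omega+s\alpha)$. The path $\alpha\omega$ annihilates $P/C_0$ but not $P/C$.

## 4. The moduli problem

### 4.A. Top-stable degenerations and moduli spaces

We first treat a single module.

**Theorem 4.1.** *For $C\in\mathfrak{Grass}^T_d$, the module $P/C$ has no proper top-stable degeneration if and only if $C$ is invariant.*

*Proof.* Suppose $C$ is not invariant. Cofinite subsets of $\mathbb A^1$ are dense, so the point $x_0$ of Proposition 3.1 lies in the closure of the orbit representing $P/C$. Thus $R(x_0)$ is a proper top-stable degeneration.

Suppose $C$ is invariant. Then $C$ annihilates $P/C$. The condition $x(C)=0$ is closed in $\mathbf{Mod}^\Lambda_d$, so $C$ annihilates every degeneration of $P/C$. A top-stable degeneration is isomorphic to $P/C'$ for some $C'\in\mathfrak{Grass}^T_d$, and Observation 2.1(b) gives $C'=C$. $\square$

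Theorem A is the case $W=\mathbf{Mod}^T_d$ of the next result.

**Theorem 4.2.** *Let $W$ be a closed $\operatorname{GL}_d$-stable subset of $\mathbf{Mod}^T_d$, and let $\mathcal C$ be the class of modules it represents. Then $V=\{C\in\mathfrak{Grass}^T_d\mid P/C\in\mathcal C\}$ is closed in $\mathfrak{Grass}^T_d$, and these conditions are equivalent:*

1. *$\mathcal C$ has a coarse moduli space.*
2. *$\mathcal C$ has a fine moduli space.*
3. *No module in $\mathcal C$ has a proper top-stable degeneration.*
4. *Every $C\in V$ is invariant.*
5. *$V$, with the family $\Gamma|_V$, is a fine moduli space for $\mathcal C$.*

*When they hold, $\operatorname{Aut}_\Lambda(P)$ fixes each point of $V$.*

*Proof.* The set $V$ is closed because $V\cap U_Z=\rho_Z^{-1}(W)$ for every $Z$. The implications (5)$\Rightarrow$(2)$\Rightarrow$(1) follow from the definitions, and (3)$\Leftrightarrow$(4) is Theorem 4.1.

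(1)$\Rightarrow$(3). Let $X$ be a coarse moduli space. The family $(R(x))_{x\in W}$ determines a morphism $W\to X$. By naturality and bijectivity at a point, $x$ and $y$ have the same image exactly when $R(x)\cong R(y)$. So the orbits in $W$ are fibres of a morphism. They are therefore closed in $W$, and hence in $\mathbf{Mod}^T_d$.

(4)$\Rightarrow$(5). Let $\Delta$ be a family over $Y$ with fibres in $\mathcal C$. A morphism $\tau:Y\to V$ makes $\tau^*\Gamma$ equivalent to $\Delta$ exactly when $P/\tau(y)\cong\Delta_y$ for all $y$. By Lemma 2.2, there is precisely one such morphism.

The last assertion is immediate from (4). $\square$

### 4.B. Further equivalent conditions

This subsection is not needed for Theorem A. It supplies the remaining conditions of [4, Theorems 4.2 and 4.4]. A module is *local* if its top is simple. We write $\mu_T(M)=\dim eM$; this is the number of composition factors of $M$ that are isomorphic to summands of $T$.

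**Corollary 4.3.** *Let $M=P/C$ with $C\in\mathfrak{Grass}^T_d$. Each of the following is equivalent to invariance of $C$:*

(a) *The orbit $\operatorname{Aut}_\Lambda(P).C$ is a single point.*

(b) *This orbit is closed in $\mathfrak{Grass}^T_d$.*

(c) *$M$ is a direct sum of local modules, and $\mu_T(M)=t+\dim\operatorname{Hom}_\Lambda(M,JM)$.*

*Proof.* Invariance implies (a), which implies (b). If $C$ is not invariant, the curve $s\mapsto C_s=\ker\pi_s$ from Section 3 lies in the orbit of $C$ for almost all $s$, but not for $s=0$. So (b) fails.

For (c), note that $\mu_T(M)-t=\dim eJM$ and
$$\operatorname{Hom}_\Lambda(M,JM)\cong\{m\in eJM\mid Cm=0\}.$$
Since $eJM=(N+C)/C$, the numerical condition says that $CN\subseteq C$. The same applies to every $C'\in\mathfrak{Grass}^T_d$ with $M\cong P/C'$. Further, $M$ is a direct sum of local modules exactly when some such $C'$ satisfies $C'=\bigoplus_iC'e_i$. By $(*)$, condition (c) therefore says that some such $C'$ is invariant. In that case $C'=C$, by Observation 2.1(b). $\square$

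A *geometric quotient* of $W$ by $\operatorname{GL}_d$ is an open surjective morphism whose fibres are the orbits, and which identifies the regular functions on each open subset of the target with the invariant regular functions on its preimage.

**Corollary 4.4.** *The conditions of Theorem 4.2 hold if and only if $W$ has a geometric quotient by $\operatorname{GL}_d$. The quotient is then $q:W\to V$, $x\mapsto\operatorname{ann}_PR(x)$.*

*Proof.* If a geometric quotient exists, the orbits are closed, which is (3). Conversely, assume (4). By Lemma 2.2, $q$ is a surjective morphism whose fibres are the orbits. The maps $\rho_Z$ restrict to local sections of $q$.

If $O\subseteq W$ is open, then $q(O)\cap U_Z=\rho_Z^{-1}(\operatorname{GL}_d.O)$ is open in $V$ for every $Z$. So $q$ is open. If $h$ is an invariant regular function on $q^{-1}(V')$, with $V'\subseteq V$ open, then $h=\bar h\circ q$ for a unique function $\bar h$ on $V'$. This function is regular, since it equals $h\circ\rho_Z$ on $V'\cap U_Z$. $\square$

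Finally, the chart of [4] attached to a skeleton $\sigma$ lies in $U_Z$, where $Z$ is the span of $\sigma$. So $\Gamma$ is trivial on that chart, as stated at the end of [4, Theorem 4.4].
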